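# Finite-length Analysis on Simple Hypothesis Testing for Hidden Markov Chains and Its Breakdown in the Quantum Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study simple hypothesis testing between two finite-state hidden Markov chains with classical or quantum outputs. For classical outputs, we derive finite-length upper and lower bounds without any positivity or irreducibility assumption, and obtain computable Chernoff and Hoeffding exponents. For quantum outputs, we show that these exponents need not exist and cannot be computed. This happens even when the null hypothesis is memoryless and the alternative is a stationary ergodic chain emitting product states. The fidelity always locates the Chernoff exponent within a factor 2, and this factor is optimal in two senses: the ratio of the upper and lower limits can be arbitrarily close to 2, and an approximation within any smaller factor would solve the halting problem. For the Hoeffding exponent, no constant factor is possible. In particular, the quantum Chernoff and Hoeffding theorems do not extend to all ergodic finitely correlated states.

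## 1. Introduction

A source with finite memory is usually modeled by a Markov chain whose state is observed only indirectly. To discriminate two such sources, we need to know how fast the error probabilities decrease with the number $n$ of observations. When the chains are observed directly, the Hoeffding bound was obtained by Natarajan [1] and by Nakagawa and Kanaya [2]. Watanabe and Hayashi [3] gave a finite-length version, and proposed two requirements for such bounds.

1. *Asymptotic tightness.* The upper and lower bounds have the same exponent.
2. *Computability.* The bounds can be evaluated from the description of the sources without solving the problem of length $n$.

Their analysis of testing uses the fact that the log-likelihood ratio is a sum of two-input functions. This fails for hidden chains. Existing studies of the hidden case treat the Rényi divergence under regularity conditions [4], error exponents and large deviations under decoupling conditions [5, 6], and sequential tests [7].

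The same problem arises when the outputs are quantum states. In the memoryless case, the Chernoff exponent was determined in [8, 9] and the Hoeffding exponent in [10, 11]. The standard quantum sources with finite memory are the finitely correlated states [12]. Hiai, Mosonyi and Ogawa [13, 14] extended both theorems to states with a two-sided factorization property, and the paper [15] gave extensions under regularity assumptions on the limiting cumulant generating function. A general finitely correlated state has only the upper half of the factorization property. To our knowledge, it has remained open whether the exponents exist for all ergodic finitely correlated states.

This paper determines whether the two requirements can be met for the error exponents of hidden Markov chains. They can always be met for classical outputs. Our main theorem shows that they cannot be met for quantum outputs, and identifies the exact loss for the Chernoff exponent. The counterexamples are mixtures of product states driven by a classical ergodic chain, so they form a very special class of finitely correlated states.

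Our classical argument develops the connecting-word method for products of non-negative matrices [16, 6]. The quantum argument starts from two known phenomena. First, a mixture of memoryless quantum states can be exponentially harder to reject than each of its components [17, 18]. Second, the kernel of a sum of positive operators can record a computation [19], whose input may be the length of the system [20]. Other properties of quantum lattice systems are known to be undecidable [21, 22]. The new step is a gluing construction in which the computation switches the first phenomenon on and off.

Section 2 summarizes the results. Section 3 gives a substitute for the Perron-Frobenius eigenvalue, which is applied to classical outputs in Section 4 and to the fidelity in Section 5. Sections 6 and 7 prepare the two parts of the quantum construction, and Section 8 proves the main theorem.

## 2. Summary of results

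We first fix the notation. Logarithms are natural. For a vector $v$ and an operator $A\ge0$, we write $[v]:=|v\rangle\langle v|$ and $\|v\|_A^2:=\langle v|A|v\rangle$. The Cauchy-Schwarz inequality gives
$$
\Big[\sum_i a_iv_i\Big]\le\Big(\sum_i|a_i|^2\Big)\sum_i[v_i].\tag{2.1}
$$

A *source* consists of a distribution $P$ on a finite set $\mathcal X$ and operators $W(x|\bar x)\ge0$ on a finite-dimensional Hilbert space such that $\sum_x\operatorname{Tr}W(x|\bar x)=1$. We define
$$
W_n(x|\bar x):=\sum_{x_1,\dots,x_{n-1}}W(x_1|\bar x)\otimes W(x_2|x_1)\otimes\cdots\otimes W(x|x_{n-1}),
\qquad
\rho_n:=\sum_{\bar x,x}P(\bar x)W_n(x|\bar x).
$$
We also describe $W$ by a directed graph whose edges carry operators. The labels of parallel edges are added.

The source is *memoryless* when $|\mathcal X|=1$. It is *stationary ergodic* when the transition matrix $\operatorname{Tr}W(x|\bar x)$ is irreducible and aperiodic and $P$ is its stationary distribution. In all statements on algorithms, the data of the sources are rational.

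The null hypothesis is $\rho_n$. The alternative is the state $\sigma_n$ of a second source $(V,Q)$ with hidden set $\mathcal Y$. The pair is *classical* when all the operators of both sources are diagonal in one basis. This is the case of two ordinary hidden Markov chains.

For a test $0\le T\le I$, the two error probabilities are $\alpha(T):=\operatorname{Tr}\rho_n(I-T)$ and $\beta(T):=\operatorname{Tr}\sigma_nT$. We consider
$$
\mathsf P_n(a):=\min_T\{e^{-na}\alpha(T)+\beta(T)\},\qquad
\beta_\epsilon(\rho_n\|\sigma_n):=\min_T\{\beta(T)\mid\alpha(T)\le\epsilon\},
$$
and the finite-length Chernoff and Hoeffding exponents
$$
\xi_n:=-\frac1n\log\mathsf P_n(0),\qquad B_n(r):=-\frac1n\log\beta_{e^{-nr}}(\rho_n\|\sigma_n).
$$
Their lower and upper limits are denoted by $\underline\xi,\overline\xi$ and $\underline B(r),\overline B(r)$. We leave aside the trivial case in which $\rho_n$ and $\sigma_n$ are orthogonal for large $n$.

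### 2.1. Classical outputs

We will define finitely many computable convex functions $\phi_\gamma$ on $[0,1]$ and show that
$$
-\log\mathsf P_n(a)=n\min_\gamma\max_{0\le\theta\le1}\{\theta a-\phi_\gamma(\theta)\}+O(\sqrt{n\log n}),
$$
with a computable constant (Theorem 4.1). Except for finitely many $r$, this gives (Corollary 4.2)
$$
\lim_{n\to\infty}B_n(r)=\min_\gamma\sup_{0\le\theta<1}\frac{-\theta r-\phi_\gamma(\theta)}{1-\theta}.\tag{2.2}
$$

### 2.2. Quantum outputs

For every pair, there is a computable number $\zeta$ such that (Theorem 5.1)
$$
\zeta\le\underline\xi\le\overline\xi\le2\zeta.
$$
Our main result, Theorem 8.2, shows that the factor 2 cannot be improved. For every $\eta\in(0,1)$, the following hold with a memoryless null hypothesis and a stationary ergodic alternative.

- There is a pair with $\infty>\overline\xi\ge(2-\eta)\underline\xi>0$, and with $\underline B(r)<\eta\overline B(r)$ on an interval of rates $r$.
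- No algorithm finds a number between $\underline\xi$ and $(2-\eta)\overline\xi$.
- No algorithm finds a number between $\underline B(r)$ and $\overline B(r)/\eta$.

We will also show that finiteness of the Stein exponent is undecidable (Proposition 8.3).

## 3. Cumulant generating function

In Sections 3–5, $K$ denotes a constant that can be computed from the two sources. Its value may change from line to line.

On $\mathcal X\times\mathcal Y$, we draw an edge from $(x,y)$ to $(x',y')$ when $\operatorname{Tr}W(x'|x)V(y'|y)>0$. We keep only the vertices reachable from $\operatorname{supp}P\times\operatorname{supp}Q$, and denote their number by $d$. A *class* is a strongly connected component that contains a cycle. A *chain* is a non-empty set of classes that is totally ordered by reachability. If there is no class, then $\operatorname{Tr}\rho_n\sigma_n=0$ for $n\ge d$. Hence we assume that a class exists.

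We consider numbers $Z_n(c,c')\in[0,1]$, indexed by pairs of vertices, such that $Z_1$ is positive exactly on the edges and
$$
\max_{c'}Z_n(c,c')Z_m(c',c'')\le Z_{n+m}(c,c'')\le\sum_{c'}Z_n(c,c')Z_m(c',c'').\tag{3.1}
$$
Let $\mu\in(0,1)$ be a lower bound of the positive values of $Z_1$. For a class $C$, we put $z_n(C):=\max_{c,c'\in C}Z_n(c,c')$.

**Lemma 3.1.** *The limit $\phi_C:=\lim_n\frac1n\log z_n(C)$ exists, belongs to $[\log\mu,0]$, and satisfies*
$$
n\phi_C-\log d\le\log z_n(C)\le n\phi_C-d\log\mu.\tag{3.2}
$$

*Proof.* By (3.1), $Z_n(c,c')$ is positive exactly when a path of length $n$ leads from $c$ to $c'$, and then it is at least $\mu^n$. A path between two vertices of $C$ stays in $C$. Hence $dz_n(C)$ is submultiplicative. Fekete's lemma gives the limit and the first inequality.

Let $c,c'$ attain $z_n(C)$, and return from $c'$ to $c$ by a path of length $l<d$. Repeating this loop $j$ times, we obtain $Z_{j(n+l)}(c,c)\ge(z_n(C)\mu^l)^j$. Thus $\log z_n(C)+l\log\mu\le(n+l)\phi_C\le n\phi_C$. ∎

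For a chain $\gamma$, we define $\phi_\gamma:=\max_{C\in\gamma}\phi_C$.

**Lemma 3.2.** *Assume that $m:=\lfloor n/\ell\rfloor\ge d$. For any vertices $c_0,\dots,c_m$, there is a chain $\gamma$, depending only on these vertices and the graph, such that*
$$
\prod_{i=1}^mZ_\ell(c_{i-1},c_i)\le e^{n\phi_\gamma}\mu^{-d(m+\ell)}.
$$

*Proof.* We may assume that the product is positive. At most $d-1$ factors join different strongly connected components, and we bound them by 1. Each other factor has both ends in one class, and these classes form a chain $\gamma$. The total length of these factors is at least $n-d\ell$. The claim follows from (3.2) and $\log\mu\le\phi_\gamma\le0$. ∎

## 4. Simple hypothesis testing with classical outputs

For a classical pair, let $W_n(w,x'|x)$ be the diagonal entry of $W_n(x'|x)$ at the output word $w$. For $c=(x,y)$, $c'=(x',y')$ and $0\le\theta\le1$, we choose
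$$
Z_n(c,c'):=\sum_wW_n(w,x'|x)^\theta\,V_n(w,y'|y)^{1-\theta},
$$
where the sum runs over the words for which both entries are positive. Hölder's inequality gives $Z_n\le1$. We have
$$
W_{n+m}(x''|x)=\sum_{x'}W_n(x'|x)\otimes W_m(x''|x'),\tag{4.1}
$$
and $(\sum_ia_i)^\theta\le\sum_ia_i^\theta$ for positive $a_i$. These two facts imply (3.1).

We take $\mu$ below all positive entries of $W,V,P,Q$, so that it does not depend on $\theta$. Lemma 3.1 then defines functions $\phi_C(\theta)$ and $\phi_\gamma(\theta)$. By (3.2), they are uniform limits of continuous convex functions with the explicit error $K/n$. Hence they are continuous and convex, and
$$
\xi_\gamma(a):=\max_{0\le\theta\le1}\{\theta a-\phi_\gamma(\theta)\},\qquad\xi(a):=\min_\gamma\xi_\gamma(a)
$$
can be computed to any accuracy.

**Theorem 4.1.** *For every classical pair, every real $a$, and every $n\ge2$,*
$$
\big|\log\mathsf P_n(a)+n\xi(a)\big|\le K(1+|a|)\sqrt{n\log n}.
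$$

*Proof.* We have $\mathsf P_n(a)=\sum_w\min\{e^{-na}\rho_n(w),\sigma_n(w)\}$. Since $\mu^{n+1}e^{-n|a|}\le\mathsf P_n(a)\le1$ and $|\xi_\gamma(a)|\le K(1+|a|)$, it is enough to treat $n\ge K$. We put $\ell:=\lceil\sqrt{n\log n}\rceil$.

First, we show the upper bound. Let $m=\lfloor n/\ell\rfloor$. We discard the last $n-m\ell$ outputs, which can only increase the minimum error. We expand both distributions according to the hidden states at times $0,\ell,\dots,m\ell$, and use
$$
\min\Big\{\sum_ip_i,\sum_jq_j\Big\}\le\sum_{i,j}\min\{p_i,q_j\}.\tag{4.2}
$$
Since $\min\{p,q\}\le p^\theta q^{1-\theta}$, Lemma 3.2 yields
$$
\mathsf P_n(a)\le\sum_{c_0,\dots,c_m}\min_\theta e^{-n\theta a}\prod_{i=1}^mZ_\ell(c_{i-1},c_i)
\le d^{m+1}\mu^{-d(m+\ell)}e^{-n\xi(a)}.
$$

Next, we show the lower bound. Fix a chain $\gamma$. A *type* $t$ consists of two vertices $(x,y),(x',y')$ in one class of $\gamma$ and two integers $p,q$. Let $\mathcal T_t$ be the set of words of length $\ell$ with
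$$
\lfloor\log W_\ell(w,x'|x)\rfloor=p,\qquad\lfloor\log V_\ell(w,y'|y)\rfloor=q.
$$
At most $K\ell^2$ of these sets are non-empty. For these types, we put
$$
f_t:=\log|\mathcal T_t|+p-\ell a,\qquad g_t:=\log|\mathcal T_t|+q.
$$
Both have absolute value at most $K(1+|a|)\ell$. The first inequality of (3.2) shows that, for every $\theta$,
$$
\max_t\{\theta f_t+(1-\theta)g_t\}\ge-\ell\xi_\gamma(a)-K\log\ell.
$$
By the minimax theorem, there is a distribution $\nu$ on the types such that both $\sum\nu_tf_t$ and $\sum\nu_tg_t$ are at least the right hand side. By Carathéodory's theorem, we can take $\nu$ with at most three atoms.

Now let $m=\lfloor n/(\ell+d)\rfloor$ and $m_t=\lfloor m\nu_t\rfloor$. We arrange $m_t$ blocks of each type $t$ in the order of the chain. Before each block, we insert a fixed path of length less than $d$ leading to its first vertex. The first such path starts in $\operatorname{supp}P\times\operatorname{supp}Q$. We complete the length to $n$ inside the last class.

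The number $n'$ of steps outside the blocks is at most $K(m+\ell)$. On each of these steps, we fix an output symbol that has weight at least $\mu$ under both sources. Summing over all choices of the words in the blocks, we obtain
$$
\log\mathsf P_n(a)\ge(n'+1)\log\mu-n'|a|+\min\Big\{\sum_tm_tf_t,\sum_tm_tg_t\Big\}.
$$
The right hand side is at least $-n\xi_\gamma(a)-K(1+|a|)(m\log\ell+\ell)$. We choose $\gamma$ attaining $\xi(a)$. ∎

**Corollary 4.2.** *For every classical pair, $\xi_n\to\xi(0)$. Further, (2.2) holds for every $r>0$ different from the numbers $-\phi_C(1)$. The limit in (2.2) may be infinite.*

*Proof.* The first claim is the case $a=0$. The function $\xi_\gamma(a)-a$ is convex and non-increasing, with limits $+\infty$ and $-\phi_\gamma(1)$. Hence it takes the value $r$ at most once. Put
$$
a_*:=\inf\{a\mid\xi(a)-a\le r\}=\min_\gamma\sup_{0\le\theta<1}\frac{-r-\phi_\gamma(\theta)}{1-\theta}.
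$$
For $a<a_*$, we have $\xi(a)>a+r$. For large $n$, the test attaining $\mathsf P_n(a)$ then has $\alpha\le e^{-nr}$ and $\beta\le e^{-n(a+r)}$.

For $a>a_*$, we have $\xi(a)<a+r$. For large $n$, every test with $\alpha\le e^{-nr}$ then has $\beta\ge\mathsf P_n(a)-e^{-n(a+r)}\ge e^{-n(a+r)}$. Therefore $B_n(r)\to a_*+r$. ∎

**Remark 4.3.** For two directly observed irreducible chains with the same support, there is one class, and $\phi_C(\theta)$ is the logarithm of a Perron-Frobenius eigenvalue. Then (2.2) is the formula in [3]. In general, the minimum over chains has to stay outside the optimization over $\theta$.

## 5. Bounds by the fidelity

We return to quantum outputs, and use standard properties of the fidelity $F(A,B):=\|\sqrt A\sqrt B\|_1$. It is multiplicative under tensor products, and does not decrease under partial traces. It is positive exactly when $\operatorname{Tr}AB>0$. It is monotone and subadditive in each argument, where subadditivity follows from $\operatorname{Tr}\sqrt{A+B}\le\operatorname{Tr}\sqrt A+\operatorname{Tr}\sqrt B$.

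By (4.1), the numbers
$$
Z_n\big((x,y),(x',y')\big):=F\big(W_n(x'|x),V_n(y'|y)\big)
$$
therefore satisfy the conditions of Section 3. With this choice, we define $\zeta:=-\max_C\phi_C$. By (3.2), $\zeta$ can be computed to any accuracy.

**Theorem 5.1.** *Every pair of sources satisfies*
$$
n\zeta-K\sqrt n\le-\log\mathsf P_n(0)\le2n\zeta+K.
$$

*Proof.* Put $F_n:=F(\rho_n,\sigma_n)$. The Fuchs-van de Graaf inequalities [23] give $F_n^2/2\le\mathsf P_n(0)\le F_n$.

Take $\ell=\lceil\sqrt n\rceil$ and $m=\lfloor n/\ell\rfloor$. Subadditivity and Lemma 3.2 give $F_n\le F_{m\ell}\le e^{-n\zeta+K\sqrt n}$. The case $m<d$ is absorbed in $K$.

Conversely, let $C$ attain $\zeta$ and let $c,c'$ attain $z_n(C)$. The vertex $c$ is reached from an initial vertex in $l<d$ steps. Hence $F_n\ge F_{n+l}\ge e^{-K}z_n(C)$, and (3.2) gives $F_n\ge e^{-n\zeta-K}$. ∎

## 6. Mixtures of memoryless states

The proof of Theorem 4.1 does not extend to quantum outputs because (4.2) has no quantum analogue [17, 18]. We need an extreme example of this failure.

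Fix an integer $N\ge2$, put $k:=N^2$, and let $0<\lambda\le1/k$. Using the standard basis $e_1,\dots,e_k$ of $\mathbb C^k$, we define the unit vector $\psi:=N^{-1}\sum_je_j$ and
$$
D:=\sqrt\lambda\,[\psi]+I-[\psi],\qquad G_j:=\lambda^N[e_j]+I-[e_j],\qquad S_j:=DG_jD.
$$
Then $0\le S_j\le D^2\le I$ and $\|\psi\|_{S_j}^2\le\lambda$.

**Lemma 6.1.** *Let $m\ge1$.*

*(1) We have $\sum_jS_j^{\otimes m}\ge\lambda^{m+m/N}[\psi^{\otimes m}]$.*

*(2) For every $j$ and every real $s\in(0,m]$, there is a vector $y_j$ such that*
$$
\|y_j\|^2\le(8k)^m\lambda^{m-s},\qquad\|\psi^{\otimes m}-y_j\|^2_{S_j^{\otimes m}}\le4^m\lambda^{Ns}.
$$

*Proof.* (1) In each word of length $m$ over $\{1,\dots,k\}$, some letter occurs at most $m/k$ times. Hence $\sum_jG_j^{\otimes m}\ge\lambda^{m/N}I$. We multiply both sides by $D^{\otimes m}$ from the left and the right, and use $D^2\ge\lambda[\psi]$.

(2) Let $e_j^\perp$ be the component of $e_j$ orthogonal to $\psi$. We write $\psi=g+h$ with
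$$
g:=\psi+N\sqrt\lambda\,e_j^\perp,\qquad h:=-N\sqrt\lambda\,e_j^\perp.
$$
Since $Dg=N\sqrt\lambda\,e_j$, we have
$$
\|g\|^2\le2,\qquad\|g\|_{S_j}^2=k\lambda^{N+1}\le\lambda^N,\qquad\|h\|_{S_j}^2\le\|h\|^2\le k\lambda\le1.
$$
Expand $(g+h)^{\otimes m}$, and let $y_j$ be the sum of the terms with fewer than $s$ factors $g$. Each of these terms has squared norm at most $(2k)^m\lambda^{m-s}$. Each other term has squared $S_j^{\otimes m}$-seminorm at most $\lambda^{Ns}$. There are $2^m$ terms in total, so the triangle inequality gives both bounds. ∎

Thus a small correction $y_j$ makes $\psi^{\otimes m}$ almost invisible to $S_j^{\otimes m}$. By (1), no small correction does this for all $j$ at once. The next section provides a register that can keep the $k$ corrections from disturbing each other.

## 7. Computation in the support of a source

A *bounded machine* is a deterministic Turing machine that starts on $\ell\ge1$ blank cells, senses their two ends, and never leaves them. Let $\mathcal A$ be the set of $\ell$ for which it does not reject. Every set of positive integers decidable in space $O(\ell)$ has this form.

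Lemma A.1 converts the machine into an alphabet $\Gamma\ni0$, a partial map $\Pi$ on words that changes exactly one letter, and a set $\mathcal R$ of words on which $\Pi$ is undefined. The orbit of $0^\ell$ meets $\mathcal R$ if and only if $\ell\notin\mathcal A$. On $(\mathbb C^\Gamma)^{\otimes\ell}$, we define
$$
L_\ell:=\sum_{w\in\Gamma^\ell:\ \Pi w\text{ defined}}\big[\,|w\rangle-|\Pi w\rangle\,\big]+\sum_{w\in\Gamma^\ell\cap\mathcal R}[w],
$$
where $[w]=|w\rangle\langle w|$. We put $L_0:=0$.

**Lemma 7.1.** *Let $\ell\ge1$. If $\ell\notin\mathcal A$, then $L_\ell\ge|\Gamma|^{-\ell}[0^\ell]$. If $\ell\in\mathcal A$, there is a vector $\kappa_\ell\in\ker L_\ell$ with $\langle0^\ell|\kappa_\ell\rangle=1$ and $\|\kappa_\ell\|^2\le|\Gamma|^\ell$.*

*Proof.* In the first case, the orbit $0^\ell=w_0,w_1,\dots,w_t\in\mathcal R$ consists of distinct words. We apply (2.1) to
$$
|0^\ell\rangle=\sum_{i<t}(|w_i\rangle-|w_{i+1}\rangle)+|w_t\rangle.
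$$
In the second case, let $\kappa_\ell$ be the sum of $|w\rangle$ over the words whose orbit does not meet $\mathcal R$. When $\Pi w$ is defined, $w$ has this property if and only if $\Pi w$ has it. Hence $\kappa_\ell$ is orthogonal to every vector in the definition of $L_\ell$. ∎

Because $\Pi$ changes only one letter, every vector in the definition of $L_\ell$ is a tensor product of elements of
$$
\Delta:=\{|a\rangle\mid a\in\Gamma\}\cup\{|a\rangle-|a'\rangle\mid a,a'\in\Gamma,\ a\ne a'\}.
$$
By Lemma A.1, the corresponding words over $\Delta$ form a regular language. We take a complete deterministic automaton for it, such that every state is reachable and the initial state $o$ is never re-entered.

We add a letter $\#$, and define
$$
\mathcal K:=\mathbb C^{\Gamma\cup\{\#\}},\qquad u:=\tfrac35|0\rangle+\tfrac45|\#\rangle,\qquad\Theta:=2|\Gamma|^2.
$$
For $0<\delta\le1$, the *control graph* has the states of the automaton and two more vertices $o',o''$. Its edges are as follows.

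- Each transition of the automaton that reads $v\in\Delta$ has the label $[v]$.
- The edges $o\to o'$ and $o'\to o'$ have the label $\delta[0]$.
- From $o$, from $o'$, and from each accepting state, an edge with the label $[\#]$ leads to $o''$.
- The edge $o''\to o''$ has the label $[u]$.

The labels leaving any vertex have total trace at most $\Theta$. Let $\tau_m$ be the sum of the tensor products of the labels along all paths of length $m$ from $o$. Then $\operatorname{Tr}\tau_m\le\Theta^m$. Classifying the paths by the time at which they enter $o''$, we obtain
$$
\tau_m=U_m+\sum_{\ell=0}^{m-1}\big(L_\ell+\delta^\ell[0^\ell]\big)\otimes[\#]\otimes[u]^{\otimes(m-\ell-1)}.\tag{7.1}
$$
Here $U_m$ is supported on the words without $\#$. Since the automaton is complete, $U_m\ge[0^m]$.

**Lemma 7.2.** *(1) If $s\ge0$ and $\mathcal A$ has no element $\ell$ with $s<\ell<m$, then*
$$
\tau_m\ge\Theta^{-m}\delta^s[u^{\otimes m}].
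$$

*(2) If $\ell\in\mathcal A$ and $\ell<m$, there is a vector $\chi\perp u^{\otimes m}$ such that*
$$
\|\chi\|^2\le\Theta^m,\qquad\|u^{\otimes m}-\chi\|^2_{\tau_m}\le\Theta^m\delta^\ell.
$$

*Proof.* (1) We decompose $u^{\otimes m}$ according to the position of the first $\#$. The squared coefficients sum to 1, so (2.1) gives
$$
[u^{\otimes m}]\le[0^m]+\sum_{\ell=0}^{m-1}[0^\ell]\otimes[\#]\otimes[u]^{\otimes(m-\ell-1)}.
$$
We compare this with (7.1) term by term. For $\ell\le s$ we use $\delta^\ell\ge\delta^s$, and for $\ell>s$ we use Lemma 7.1.

(2) Put
$$
\kappa:=\tfrac54\big(\tfrac53\big)^\ell\,\kappa_\ell\otimes|\#\rangle\otimes u^{\otimes(m-\ell-1)}.
$$
Then $\langle u^{\otimes m}|\kappa\rangle=1$ and $\|\kappa\|^2\le(3|\Gamma|)^m\le\Theta^m$. Only the term with index $\ell$ in (7.1) contributes to $\|\kappa\|_{\tau_m}$, and $L_\ell\kappa_\ell=0$. Thus $\|\kappa\|^2_{\tau_m}\le3^m\delta^\ell$. We take $\chi:=u^{\otimes m}-\kappa$, for which $\|\chi\|^2=\|\kappa\|^2-1$. ∎

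## 8. Simple hypothesis testing with quantum outputs

### 8.1. Construction of the two sources

We fix a bounded machine and an integer $N\ge12$, and choose
$$
k=N^2,\qquad\lambda:=(64k^2\Theta)^{-2N},\qquad\delta:=\lambda^{2N},\qquad p:=\frac1{4k^2\Theta},\qquad E:=-\log\lambda.
$$

We glue $k$ copies of $\mathcal K$ along the line $\mathbb Cu$. That is, we put
$$
\hat{\mathcal K}:=\mathbb Cu\oplus\mathcal K_1\oplus\cdots\oplus\mathcal K_k,
$$
where each $\mathcal K_j$ is a copy of the orthogonal complement of $u$ in $\mathcal K$. The natural isometries $J_j:\mathcal K\to\mathbb Cu\oplus\mathcal K_j$ satisfy
$$
J_ju=u,\qquad J_j^\dagger J_j=I,\qquad J_j^\dagger J_i=[u]\quad(i\ne j).\tag{8.1}
$$
The output space is
$$
(\mathbb C^k\otimes\hat{\mathcal K})\oplus\mathbb C|b\rangle\oplus\mathbb C|\diamond\rangle.
$$
With $\Omega:=\psi\otimes u$, the null hypothesis is the memoryless state
$$
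\rho_n:=\big((1-\lambda)[\Omega]+\lambda[b]\big)^{\otimes n}.
$$

For the alternative, we take $k$ copies of the control graph and identify their initial vertices $o$. In the $j$-th copy, we replace each label $A$ by $p\,S_j\otimes J_jAJ_j^\dagger$. We add a loop at $o$ with the label $p[b]$. At this stage, the total trace leaving any vertex is at most $p(1+k^2\Theta)\le1/2$.

From every vertex, we then add an edge to $o$ whose label is the multiple of $[\diamond]$ that makes the total trace 1. The hidden chain is irreducible and aperiodic. We start it from its stationary distribution $Q$, which satisfies $Q(o)\ge1/2$. This defines $\sigma_n$. All data are rational, because $\sqrt\lambda$ is rational and $u$ extends to a rational orthonormal basis of $\mathcal K$.

We name the three summands of the output space $q$, $b$ and $\diamond$. Both states are block diagonal with respect to the patterns in $\{q,b,\diamond\}^n$. The state $\rho_n$ vanishes on patterns containing $\diamond$. Among the other patterns, $\sigma_n$ is supported on $b^{n-m}q^m$ with $0\le m\le n$.

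For $1\le m<n$, the blocks of $\rho_n$ and $\sigma_n$ on the pattern $b^{n-m}q^m$ are respectively
$$
\lambda^{n-m}(1-\lambda)^m[\Omega^{\otimes m}]\qquad\text{and}\qquad Q(o)p^n\Sigma_m,\tag{8.2}
$$
where
$$
\Sigma_m:=\sum_{j=1}^kS_j^{\otimes m}\otimes J_j^{\otimes m}\tau_m(J_j^\dagger)^{\otimes m}.
$$
For $m=n$, the first expression in (8.2) remains exact and the second is a lower bound. Further, bounding each step by $\|\psi\|^2_{S_j}\le\lambda$, we obtain
$$
\|\Omega^{\otimes n}\|^2_{\sigma_n}\le(pk\Theta\lambda)^n\le\lambda^n.\tag{8.3}
$$

### 8.2. Finite-length bounds

**Theorem 8.1.** *Let $n\ge N$ and $(1-\frac3N)E\le r\le(1-\frac2N)E$. The above pair has the following properties.*

*(a) If $\mathcal A$ has an element $\ell$ with $\frac n{2N}\le\ell\le\frac nN$, then*
$$
\xi_n\ge\Big(1-\frac2N\Big)E-\frac{\log2}n,\qquad B_n(r)\ge\Big(1-\frac2N\Big)E.
$$

*(b) If $\mathcal A$ has no element $\ell$ with $\frac n{2N^2}<\ell<n$, then*
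$$
\xi_n\le\Big(\frac12+\frac3N\Big)E,\qquad B_n(r)\le\frac8NE.
$$

*(c) For every $\mathcal A$, the numbers $\underline\xi,\overline\xi,\underline B(r),\overline B(r)$ are positive and finite.*

*Proof.* (a) We construct a block diagonal test. We put $T=0$ on patterns containing $\diamond$, and $T=I$ on the remaining patterns that are not of the form $b^{n-m}q^m$. These blocks cause no error.

On $b^{n-m}q^m$ with $m\le n/N$, we put $T=0$. Each such block contributes at most $\lambda^{n-n/N}$ to $\alpha$. For $m=n$, we put $T=[\Omega^{\otimes n}]$. This contributes nothing to $\alpha$, and at most $\lambda^n$ to $\beta$ by (8.3).

It remains to treat $n/N<m<n$. We take $y_j$ from Lemma 6.1 with $s=n/N$. Since $\ell<m$, we can take $\chi$ from Lemma 7.2. We define
$$
Y:=\sum_{j=1}^ky_j\otimes J_j^{\otimes m}\chi,\qquad X:=\Omega^{\otimes m}-Y,\qquad T:=[X]/\|X\|^2.
$$
By (8.1) and $\chi\perp u^{\otimes m}$, the vectors $J_j^{\otimes m}\chi$ are orthogonal to each other and to $u^{\otimes m}$. Hence $\|X\|\ge1$ and
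$$
\|\Omega^{\otimes m}\|_{I-T}^2\le\|Y\|^2=\sum_j\|y_j\|^2\|\chi\|^2\le k(8k\Theta)^m\lambda^{m-n/N}.
$$
By (8.2), the contribution to $\alpha$ is at most $k(8k\Theta)^n\lambda^{n-n/N}$.

For the second kind of error, the key point is that the $j$-th component of $\Sigma_m$ sees only the $j$-th correction. Indeed, (8.1) gives
$$
\begin{aligned}
\big(I\otimes(J_j^\dagger)^{\otimes m}\big)X
&=\psi^{\otimes m}\otimes u^{\otimes m}-y_j\otimes\chi\\
&=(\psi^{\otimes m}-y_j)\otimes u^{\otimes m}+y_j\otimes(u^{\otimes m}-\chi).
\end{aligned}
$$
We bound the first term by Lemma 6.1 and $\operatorname{Tr}\tau_m\le\Theta^m$. We bound the second by $S_j\le I$ and Lemma 7.2. Since $\delta^\ell\le\lambda^n$, we obtain
$$
\operatorname{Tr}\Sigma_mT\le\|X\|^2_{\Sigma_m}
\le2k\big(4^m\lambda^n\Theta^m+(8k)^m\Theta^m\delta^\ell\big)
\le4k(8k\Theta)^n\lambda^n.
$$

We sum over the $n+1$ values of $m$. The choice of $\lambda$ gives
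$$
(n+1)\,4k(8k\Theta)^n\le(64k^2\Theta)^n\le\lambda^{-n/N}.
$$
Therefore both $\alpha(T)$ and $\beta(T)$ are at most $\lambda^{n-2n/N}$, which proves (a).

(b) We apply Lemma 7.2 (1) with $s=n/(2N^2)$, so that $\delta^s=\lambda^{n/N}$. Since $J_ju=u$ for all $j$, Lemma 6.1 (1) yields, for $1\le m<n$,
$$
\Sigma_m\ge\Theta^{-m}\lambda^{n/N}\Big(\sum_jS_j^{\otimes m}\Big)\otimes[u^{\otimes m}]
\ge\Theta^{-n}\lambda^{m+2n/N}[\Omega^{\otimes m}].\tag{8.4}
$$
Put $\omega:=|b\rangle^{\otimes(n-m)}\otimes\Omega^{\otimes m}$. By (8.2) and (8.4),
$$
\rho_n\ge2^{-n}\lambda^{n-m}[\omega],\qquad\sigma_n\ge\tfrac12(p/\Theta)^n\lambda^{m+2n/N}[\omega].
$$
For any test, one of $\|\omega\|^2_{I-T}$ and $\|\omega\|^2_T$ is at least $1/2$. Since $4\le4\Theta/p\le\lambda^{-1/N}$, every test satisfies
$$
\alpha(T)\ge\lambda^{n-m+n/N}\qquad\text{or}\qquad\beta(T)\ge\lambda^{m+3n/N}.\tag{8.5}
$$
The choice $m=\lfloor n/2\rfloor$ gives the bound on $\xi_n$.

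Next we choose $m=\lfloor5n/N\rfloor$, which is larger than $4n/N$. The first alternative in (8.5) then implies $\alpha(T)>\lambda^{n-3n/N}\ge e^{-nr}$. Hence every test with $\alpha(T)\le e^{-nr}$ has $\beta(T)\ge\lambda^{8n/N}$.

(c) The test that rejects exactly when $\diamond$ occurs has $\alpha=0$ and $\beta\le2^{-n}$. Hence the four numbers are at least $\log2$.

The argument for (8.4) with $s=m=n$ needs no condition on $\mathcal A$, and gives $\sigma_n\ge e^{-O(n)}[\Omega^{\otimes n}]$. We also have $\rho_n\ge2^{-n}[\Omega^{\otimes n}]$ and $r>\log2$. The reasoning used for (8.5) shows that the four numbers are finite. ∎

### 8.3. Non-existence and uncomputability of the exponents

We call a pair *admissible* when its data are rational, the null hypothesis is memoryless, the alternative is stationary ergodic, and $0<\underline\xi\le\overline\xi<\infty$.

**Theorem 8.2.** *For every $\eta\in(0,1)$, the following hold.*

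*(1) There is an admissible pair such that $\overline\xi\ge(2-\eta)\underline\xi$, and such that $0<\underline B(r)<\eta\overline B(r)<\infty$ for all $r$ in an interval of positive length.*

*(2) No algorithm returns, for every admissible pair, a rational number $z$ with*
$$
\underline\xi\le z\le(2-\eta)\overline\xi.
$$

*(3) No algorithm returns, for every admissible pair and every rational $r$ with $0<\underline B(r)\le\overline B(r)<\infty$, a rational number $z$ with*
$$
\underline B(r)\le z\le\overline B(r)/\eta.
$$

*Proof.* We choose $N\ge12$ so large that
$$
(2-\eta)\Big(\frac12+\frac3N\Big)<1-\frac2N,\qquad\frac8N<\eta\Big(1-\frac2N\Big).\tag{8.6}
$$
The pairs of Section 8.1 are admissible by Theorem 8.1 (c).

For (1), let $\mathcal A$ be the set of powers of $4N^2$, which is decidable in linear space. The lengths $n=N(4N^2)^i$ satisfy condition (a) of Theorem 8.1. The lengths $n=2N^2(4N^2)^i$ satisfy condition (b). Hence (8.6) gives the claim.

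For (2) and (3), let $M$ be an arbitrary Turing machine, and put
$$
\mathcal A_M:=\{\ell\ge1\mid M\text{ halts on the empty input within }\ell\text{ steps}\}.
$$
From $M$, we can compute a bounded machine for $\mathcal A_M$. Hence we can compute the two sources, the number $\lambda$, and a rational $r$ in the interval of Theorem 8.1.

If $M$ halts, condition (a) holds for all large $n$. Then either algorithm must return $z\ge(1-\frac2N)E$.

If $M$ does not halt, condition (b) holds for all $n\ge N$. Then the first algorithm must return $z\le(2-\eta)(\frac12+\frac3N)E$, and the second must return $z\le8E/(N\eta)$.

By (8.6), either algorithm would decide whether $M$ halts. ∎

By Theorem 5.1, a rational number slightly above $2\zeta$ satisfies $\overline\xi\le z\le(2+\eta)\underline\xi$, and it can be computed for every admissible pair. Thus the constant 2 is optimal in both (1) and (2).

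The constant constraint on the first kind of error needs only Lemma 7.1.

**Proposition 8.3.** *Fix $\epsilon\in(0,1)$. For a pure memoryless null hypothesis and a stationary ergodic alternative, it is undecidable whether $\limsup_n-\frac1n\log\beta_\epsilon(\rho_n\|\sigma_n)$ is finite.*

*Proof.* We take $\mathcal A=\mathcal A_M$ and $\rho_n=[u]^{\otimes n}$. For the alternative, we use the labeled automaton of Section 7, without $o'$ and $o''$. From $o$ and from each accepting state, we add an edge to $o$ with the label $[\#]$. We divide all labels by $2\Theta$, complete the traces by $\diamond$-edges to $o$, and start from the stationary distribution.

Suppose that $M$ does not halt. We apply Lemma 7.1 to each run of zeros that ends with $\#$, and the completeness of the automaton to the final run. This gives
$$
\sigma_n\ge\tfrac12(2\Theta^2)^{-n}\sum_{w\in\{0,\#\}^n}[w]\ge\tfrac12(2\Theta^2)^{-n}\rho_n.
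$$
Hence $\beta_\epsilon\ge\frac{1-\epsilon}2(2\Theta^2)^{-n}$.

Suppose that $M$ halts, and take $\ell\in\mathcal A$. The vector $|\#\rangle\otimes\kappa_\ell\otimes|\#\rangle$ lies in the kernel of $\sigma_{\ell+2}$ and is not orthogonal to $u^{\otimes(\ell+2)}$. We measure the projection onto it on disjoint windows, and accept the null hypothesis if it is observed at least once. This test has $\beta=0$ and $\alpha\to0$. Hence $\beta_\epsilon=0$ for large $n$. ∎

## 9. Conclusion

For arbitrary finite hidden Markov chains with classical outputs, we have derived computable finite-length bounds that are tight on the exponential scale. For quantum outputs, we have shown that such bounds do not exist in general. The Chernoff and Hoeffding exponents can fail to converge, and the factor 2 given by the fidelity is the exact limit of computation for the Chernoff exponent. Therefore an assumption beyond ergodicity, such as the factorization property in [14], is necessary in the theory of finitely correlated states.

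Our examples have a large output dimension, and we do not know whether the same phenomena occur for chains emitting product states of qubits. The second-order and moderate deviation regimes for hidden chains are not treated here.

## Appendix A. Simulation by single-letter rewriting

**Lemma A.1.** *From a bounded machine, one can compute an alphabet $\Gamma\ni0$ with $|\Gamma|\ge2$, a length-preserving partial map $\Pi$ on non-empty words, and a set $\mathcal R$ of non-empty words with the following properties.*

1. *$\Pi w$ differs from $w$ in exactly one position, and $\Pi$ is undefined on $\mathcal R$.*
2. *Both $\mathcal R$ and the set of words $(w_1,w_1')\cdots(w_\ell,w_\ell')$ with $w'=\Pi w$ are recognized by finite automata, which can be computed.*
3. *The orbit of $0^\ell$ meets $\mathcal R$ if and only if the machine rejects on $\ell$ cells.*

*Proof.* The ordinary letters are the tape symbols, with blank $0$, and the head letters, which are pairs of a state and a tape symbol. For each pair $t=(A',B')$ of ordinary letters, we add two markers $t^L$ and $t^R$. A *configuration* is a word with no marker and exactly one head letter. Let $\mathcal R$ be the set of configurations in the rejecting state, in which the machine halts.

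The map $\Pi$ sends $0^\ell$ to the initial configuration by changing the first letter. If the next step from a configuration changes one letter, $\Pi$ performs it. If the step changes two adjacent letters $AB$ into $A'B'$, we put $t=(A',B')$, and $\Pi$ performs it in four stages:
$$
AB\to t^LB\to t^Lt^R\to A't^R\to A'B'.
$$
The last three rules apply to words whose only markers are, respectively, one $t^L$ not in the last position, one adjacent pair $t^Lt^R$, and one $t^R$. On all other words, $\Pi$ is undefined.

These cases are disjoint, so $\Pi$ is a partial map with properties 1 and 3. Each case can be checked by counting heads and markers up to three, reading their neighbors, and noting the ends of the word. This gives property 2. ∎
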